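# Universality of the Horton and Tokunaga laws for Markov branching trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horton's and Tokunaga's laws describe the hierarchy of streams in river networks and other branching structures. We prove that they emerge in random binary trees built by recursive splitting, whenever the splitting rule has a regular scale-invariant limit. The exponents depend only on that limit. Under repeated Horton pruning, the basins of these trees converge to a prune-invariant law. As special cases, we prove the strong Horton law for Kingman's coalescent, conjectured by Kovchegov and Zaliapin, and find the asymptotic distribution of the Horton–Strahler number of random binary search trees and of all beta-splitting trees.

## 1. Introduction

Trees are finite, rooted, ordered and binary. Write $\bullet$ for the one-leaf tree and $t\vee t'$ for the tree with root subtrees $t,t'$. The empty tree has order $0$, and $t\vee\emptyset=\emptyset\vee t=t$. The *Horton–Strahler order* of nonempty trees is defined by
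$$\operatorname{ord}\bullet=1,\qquad \operatorname{ord}(t\vee t')=\max(\operatorname{ord}t,\operatorname{ord}t')+\mathbf 1\{\operatorname{ord}t=\operatorname{ord}t'\}.$$

The order of a vertex is that of its descendant subtree. A *branch* is a maximal path of vertices of equal order. Its *basin* is the descendant subtree of its vertex nearest the root. Let $N_k$ count the branches of order $k$. For $i<j$, let $N_{i,j}$ count the vertices whose two children have orders $i$ and $j$. *Pruning* $\mathcal R$ deletes the leaves and then suppresses vertices with one child. It lowers every order by one.

Horton's law says that $N_k$ is proportional to $R^{-k}$. Tokunaga's law says that $N_{k,k+j}/N_{k+j}$ does not depend on $k$ and is geometric in $j$. Kovchegov and Zaliapin [13] constructed prune-invariant trees with any prescribed Tokunaga coefficients, by building the orders into the branching mechanism. The underlying question is why these laws appear when the mechanism makes no reference to orders.

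### Previous results

* **Galton–Watson trees.** Uniform binary trees have $R=4$ [18]. Their mean order is $\log_4 n$ plus a periodic term plus $o(1)$ [8, 10]. Invariance and attraction under pruning for critical Galton–Watson trees are proved in [3, 15]. The order of conditioned Galton–Watson trees is studied in [2, 11].
* **Kingman's coalescent.** Kovchegov and Zaliapin [12] proved that $N_k/n$ converges in probability to a constant $\mathcal N_k$, and that $\mathcal N_k^{-1/k}\to R\in[2,4]$. Numerically, $R=3.043827\ldots$ They conjectured the ratio law $\mathcal N_k/\mathcal N_{k+1}\to R$ and the strong law $\mathcal N_k\sim CR^{-k}$. See also the survey [14].
* **Search trees.** Kruszewski [16] bounded the order of a random binary search tree above by $(1+o(1))\log_3n$. For tries, a law of large numbers for the order is in [5].

To my knowledge, no Horton law was known for general Markov branching trees, or even for the beta-splitting family.

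### Results

For $n\ge2$, let $q_n(i)=q_n(n-i)$ be a probability on $\{1,\dots,n-1\}$. The *Markov branching tree* $T_n$ with $n$ leaves is defined recursively. Put $T_1=\bullet$. For $n\ge2$, draw $i$ from $q_n$ and join independent copies of $T_i$ and $T_{n-i}$.

**Hypothesis (H).** Let $\rho(s)=(s(1-s))^\beta\ell(s)$, where $\beta>-2$ and $\ell$ is positive and Hölder continuous on $[0,1]$, with $\ell(s)=\ell(1-s)$. There are $\eta>0$ and $\lambda_n>0$ such that, uniformly in $n$ and $i$,
$$q_n(i)=\frac{\rho(i/n)}{n\lambda_n}\Big(1+O\big(\min(i,n-i)^{-\eta}\big)\Big).$$

This covers all of Aldous's beta-splitting trees [1], for which $\ell=1$. The case $\beta=-3/2$ is the uniform tree. The case $\beta=0$ is the common shape of Kingman's coalescent, the Yule tree, and the random binary search tree with its external nodes. Hypothesis (H) also covers Ford's alpha model [9] and median-of-$(2t+1)$ search trees. It is unaffected by changing finitely many $q_n$.

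**Theorem.** Assume (H). There are a number $R>2$ and an increasing homeomorphism $\varphi:(0,\infty)\to(0,1)$, both depending only on $\rho$, and a constant $A>0$ depending on $(q_n)$, with the following properties. Put $M_k=R^k/A$.

**(a) Order.** For some $C<\infty$ and $\vartheta<1$,
$$\sup_n\big|\mathbb P(\operatorname{ord}T_n\ge k)-\varphi(n/M_k)\big|\le C\vartheta^k .$$
In particular, $\operatorname{ord}T_n-\log_Rn$ is tight. Moreover, for a continuous $1$-periodic function $\Psi$,
$$\mathbb E\operatorname{ord}T_n=\log_R(An)+\Psi(\log_R(An))+o(1).$$

In (b)–(e), let $k\to\infty$ and $n/R^k\to\infty$ in any manner. Convergence is in probability. All limits are deterministic and depend only on $\rho$.

**(b) Strong Horton law.** $M_kN_k(T_n)/n$ converges to a positive constant.

**(c) Tokunaga law.** For each $j\ge1$, $N_{k,k+j}(T_n)/N_{k+j}(T_n)\to\tau_j>0$. As $j\to\infty$, we have $\tau_j\sim\tau R^{-(\beta+1)j}$ for some $\tau>0$.

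**(d) Attraction to a prune-invariant law.** The empirical distribution of the basins of $\mathcal R^{k-1}T_n$ converges in total variation to a probability $\pi$. It satisfies $\pi(\mathcal R^{-1}\{t\})=\pi(\{t\})/R$ for every $t\ne\emptyset$. Thus $\pi$ is prune-invariant in the sense of [13].

**(e) Law of areas.** Over the branches of order $k$, the empirical distribution of (number of leaves in the basin)$/M_k$ converges weakly to a probability on $(0,\infty)$.

Part (e) is the distributional form of Horton's law proposed by Peckham and Gupta [17].

**Corollary.** For Kingman's coalescent, $\mathcal N_kR^k$ converges to a positive constant. The order of a random binary search tree of size $n$ is $\log_Rn+O_{\mathbb P}(1)$, with the same $R$.

For the first claim, apply (b) along a sequence $n_k$ growing so fast that $R^k(N_k(T_{n_k})/n_k-\mathcal N_k)\to0$ in probability. The second claim is part of (a).

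Section 6 shows that in the beta-splitting family $R$ is below, equal to or above $4$ according as $\beta$ is above, equal to or below $-3/2$.

### Method

We view $\mathbb P(\operatorname{ord}T_n\ge k)$ as a front in the variable $\log n$, with $k$ as time. Section 2 develops comparison principles. Section 3 gives uniform estimates for an exactly scale-invariant reference model. Section 4 traps the true front between two dilations of the reference front and shows that the gap closes geometrically. This strategy comes from the work of Fife and McLeod [7] and Chen [4] on travelling waves, although we use none of their results. Section 5 converts convergence of the front into laws for branch counts.

## 2. Comparison principles

Constants $c,C>0$ may change from line to line. They never depend on $k$, $n$, or the mesh introduced below. Compact sets are subsets of $(0,\infty)$.

Put $\bar s=1-s$, $\nu(ds)=\rho(s)\,ds$ and $\nu_n=\lambda_n\sum_iq_n(i)\delta_{i/n}$. A hat denotes the image of a measure under $s\mapsto\min(s,\bar s)$. By (H), the atom of $\nu_n$ at $s=i/n$ is at most $C\rho(s)/n$. It is at least $c\rho(s)/n$ when $\min(i,n-i)$ is large.

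After decreasing $\eta$, we may assume that $\eta<\min(1/2,\beta+2)$ and that, for $n\ge2$,
$$\int_{s\le t}s\,d\hat\nu_n\le Ct^{\beta+2},\qquad c\le\int s\,d\hat\nu_n\le\int s^{1-\eta}d\hat\nu_n\le C,\tag{1}$$
$$\Big|\int h\,d\nu_n-\int h\,d\nu\Big|\le Cn^{-\eta}\operatorname{Lip}(h)\qquad\text{if }h(0)=h(1)=0.\tag{2}$$

The bounds (1) follow by summation, and also hold for $\nu$. For (2), take $\operatorname{Lip}(h)=1$. The region $\min(s,\bar s)<t$ contributes $O(t^{\beta+2})$. Elsewhere, the relative error in (H) is $O((tn)^{-c})$, and the Riemann sum error for the Hölder function $h\rho$ is $O(t^{-C}n^{-c})$. Now take $t$ to be a small negative power of $n$.

We work in two settings.

* In the **continuous setting**, $x\in(0,\infty)$ and $\nu^x=\nu$. The operators below act on locally Lipschitz functions on $[0,\infty)$ that vanish at $0$.
* On the **lattice of mesh $1/M$**, where $M\ge1$, we have $x=n/M$ and $\nu^x=\nu_n$. The operators are evaluated only at $n\ge2$.

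For $f$ with values in $[0,1]$, define
$$Q(u,v)(x)=\int u(sx)v(\bar sx)\,\nu^x(ds),$$
$$L_fd(x)=\int\big[d(sx)(1-f(\bar sx))+d(\bar sx)(1-f(sx))-d(x)\big]\,\hat\nu^x(ds).$$
Then $Q$ is symmetric and $L_fd=L_0d-2Q(f,d)$. If $d$ is Lipschitz and $f\le Cx$, then $L_fd$ is bounded on bounded sets, uniformly in the mesh.

Write $D=x\,\frac{d}{dx}$, $w_\alpha(x)=\min(x,x^{-\alpha})$ and $w=w_0$. We have $-L_0x^2=2Q(x,x)$, and (1) gives
$$-L_fx^\alpha\ge-L_0x^\alpha\ge c_\alpha x^\alpha\quad(\alpha>1),\qquad cw^2\le Q(w,w)\le C\min(x^2,x^{1-\eta}).\tag{3}$$

Suppose two independent trees have order at least $k$ with probabilities $U,V$, and order at least $k+1$ with probabilities $u,v$. Their join has order at least $k+1$ with probability
$$1-(1-u)(1-v)+(U-u)(V-v)=UV+u(1-V)+v(1-U).\tag{4}$$
This is nondecreasing in all four variables on the convex set $0\le u\le U\le1$, $0\le v\le V\le1$.

Put $F_k(n)=\mathbb P(\operatorname{ord}T_n\ge k)$. By (4), on any lattice the functions $F(x)=F_k(Mx)$ and $G(x)=F_{k+1}(Mx)$ satisfy
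$$-L_FG=Q(F,F).\tag{5}$$

**Lemma 1 (maximum principle).** Let $X\le\infty$. Suppose $L_fd(x)\le0$ at every $x\le X$ where $d(x)<0$. Suppose also that $\liminf_{x\downarrow0}d(x)/x\ge0$ in the continuous setting, or $d(1/M)\ge0$ on a lattice. Then $d(x)\ge0$ for $x\le X$.

*Proof.* Suppose $d(x_1)<0$ with $x_1\le X$. Let $x$ be the smallest minimiser of $d(y)/y$ on $(0,x_1]$. For $y<x$ we have $d(y)(1-f(x-y))>y\,d(x)/x$. The integrand defining $L_fd(x)$ is therefore strictly positive, a contradiction. ∎

**Lemma 2 (spreading).** Given $K,X,\gamma>0$, there is $c>0$ such that the following holds in the continuous setting and on all sufficiently fine lattices. Let $f\le Kx$, $d\ge0$ and $\gamma\le y\le X-\gamma$. If $-L_fd\ge\mathbf 1_{[y,y+\gamma]}$ on $[y,X]$, then $d(x)\ge c(x-y)$ on $[y,X]$.

*Proof.* Let $b(x)=(x-y)_+e^{-\Lambda x}$. For $y+\gamma\le x\le X$, dropping the term containing $b(sx)$ gives
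$$L_fb(x)\ge b(x)\int\big[(1-Cs)_+e^{\Lambda\gamma s}-1\big]\,\hat\nu^x(ds),\qquad C=X/\gamma+KX .$$
In the continuous setting, the integral tends to $+\infty$ with $\Lambda$. Fix $\Lambda$ making it positive. By (2), it stays positive on fine lattices. On $[y,y+\gamma]$ we have $-L_fb\le C'$. Apply Lemma 1 to $d-b/C'$. ∎

**Lemma 3 (barrier).** Consider a family of pairs $0\le g\le f\le w$ on $(0,\infty)$ such that $1-g\le C_\alpha x^{-\alpha}$ for every $\alpha\ge0$, uniformly over the family. Put $p=f-g$. For each $\alpha\ge0$ there are $c>0$, $\theta_0\in(0,1)$ and a positive Lipschitz function $\chi$ such that
$$-L_f\chi\ge2Q(p,w_\alpha)+c\,Q(w_\alpha,w_\alpha)\tag{6}$$
for every pair, in the continuous setting and on all sufficiently fine lattices. The function $\chi$ is a multiple of $x^2$ on $(0,1]$, and $\chi(x)\sim\theta_0x^{-\alpha}$ at infinity.

*Proof.* Let $\kappa(x)=\int w(sx)\,d\hat\nu^x$. Choose $Y\ge1$ with $g\ge1/2$ on $[Y,\infty)$, and let $x\ge4Y$. By (1), the part of $\kappa$ coming from $s<Y/x$ is at most $Cx^{-\beta-1}$. In the continuous setting and on fine lattices, $\hat\nu^x[Y/x,2Y/x]\ge cx^{-\beta-1}$ and $\hat\nu^x[1/4,1/2]\ge c$. Hence
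$$c\le\kappa(x)\le C\int g(sx)\,d\hat\nu^x.\tag{7}$$

As $x\to\infty$, both
$$\int(\bar s^{-\alpha}-1)(1-g(sx))\,d\hat\nu^x\qquad\text{and}\qquad x^\alpha\int w_\alpha(sx)(1-g(\bar sx))\,d\hat\nu^x$$
tend to $0$ uniformly. For the first, split at $s=x^{-1/2}$ and use (1). For the second, use $w_\alpha(sx)\le sx$ and $\bar s\ge1/2$.

Since $1-f$ and $p$ are both at most $1-g$, it follows that
$$-x^\alpha L_fw_\alpha=\int f(sx)\,d\hat\nu^x+o(1),\qquad 2x^\alpha Q(p,w_\alpha)=\int p(sx)\,d\hat\nu^x+o(1).$$
Also $x^\alpha Q(w_\alpha,w_\alpha)\le2^\alpha\kappa$ and $\theta_0f-p\ge g-(1-\theta_0)w$. By (7), we can choose $\theta_0<1$ and $X>1$ so that, for $x\ge X$, the function $\theta_0w_\alpha$ satisfies (6) and $-L_fw_{\alpha+1}\ge0$. Set
$$\chi=\theta_0\min(x^2,x^{-\alpha})+\Lambda\min(x^2,X^{\alpha+3}x^{-\alpha-1}).$$

The two summands are at most $\theta_0w_\alpha$ and $\Lambda X^{\alpha+3}w_{\alpha+1}$ respectively, with equality for $x\ge X$. Lowering a function away from $x$ can only increase $-L_f$ at $x$. So (6) holds for $x\ge X$.

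For $x\le X$, the summands contribute at least $-Cx^2$ and $c\Lambda x^2$ to $-L_f\chi$, while the right side of (6) is at most $Cx^2$. Take $\Lambda$ large. ∎

Fix $\theta_1\in(\theta_0,1)$ and $r_0\ge1$. The behaviour of $\chi$ at $0$ and $\infty$ gives a compact interval $J_0$ such that
$$\chi(x)\le\theta_1w_\alpha(x/r)\qquad(x\notin J_0,\ 1\le r\le r_0).\tag{8}$$

Call a Lipschitz function $u$ *tame* if $|u|\le C/(1+x)$ and $|Du|\le Cw^3$.

**Lemma 4 (lattice error).** Let $h_x(s)$ be a finite linear combination of products $u(sx)v(\bar sx)$ of tame functions, plus a term independent of $s$. If $h_x(0)=h_x(1)=0$, then on the lattice of mesh $1/M$,
$$\Big|\int h_x\,d\nu^x-\int h_x\,d\nu\Big|\le CM^{-\eta}Q(w,w)(x).$$

*Proof.* One of $sx,\bar sx$ is at least $x/2$, so $\operatorname{Lip}(h_x)\le Cw(x)^3$. Apply (2) and (3). ∎

## 3. The reference model

Following Aldous [1], let $T_n^\circ$ be the Markov branching tree with
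$$q_n^\circ(i)\propto\binom ni\int s^i\bar s^{\,n-i}\,\nu(ds),$$
and put $T_0^\circ=\emptyset$. Let $T^\circ(x)$ be this tree with a Poisson$(x)$ number of leaves. For any set $\mathcal A$ of trees and independent copies $T',T''$ of $T^\circ$,
$$\int\big[\mathbb P(T'(sx)\vee T''(\bar sx)\in\mathcal A)-\mathbb P(T^\circ(x)\in\mathcal A)\big]\,\nu(ds)=0.\tag{9}$$
Indeed, given the total number $n$ of leaves, the integrand is $O(ns\bar s)$. The identity is then trivial for $n\le1$, and is the definition of $T_n^\circ$ for $n\ge2$. These probabilities are entire functions of the Poisson means, so (9) may be differentiated in $x$ under the integral.

Put $f_k(x)=\mathbb P(\operatorname{ord}T^\circ(x)\ge k)$ and $p_k=f_k-f_{k+1}$. Thus $f_1=1-e^{-x}$, and $f_k=O(x^2)$ at $0$ for $k\ge2$. In the continuous setting, (4) and (9) give
$$-L_{f_k}f_{k+1}=Q(f_k,f_k),\qquad -L_{f_k}Df_{k+1}=2Q(p_k,Df_k).\tag{10}$$
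By Lemma 1 and induction, $Df_k\ge0$.

The first equation can be written $L_0f_{k+1}=Q(f_{k+1},f_{k+1})-Q(p_k,p_k)$. Also $L_0f_1=Q(f_1,f_1)$. Consequently
$$L_0f_k\le Q(f_k,f_k),\qquad -L_{f_{k+1}}p_{k+1}=Q(p_k,p_k).\tag{11}$$

All these relations are invariant under dilation. Define $m_k$ by $1/m_k=\sup_xf_k(x)/x$. The *normalised functions at level $k$* are
$$f=f_k(m_k\,\cdot),\qquad g=f_{k+1}(m_k\,\cdot),\qquad p=f-g,$$
and we put $r=m_{k+1}/m_k$. Note that $g\le f\le w$.

**Proposition 5.** We have $\sqrt2\le r\le C$ and $m_{k+j}/m_k\ge c(2+c)^j$. For each $\alpha>0$ and compact $J$, and all sufficiently large $k$,
$$f,\ Df\le C_\alpha x^\alpha,\qquad 1-f,\ Df\le C_\alpha x^{-\alpha},\qquad p,\ Df\ge c_J\ \text{ on }J.$$

Since $g(r\,\cdot)$ is the normalised function at the next level, the bounds on $f$ and $Df$ also hold for $g$ and $Dg$.

*Proof.* For locally Lipschitz $H$ with $H(0)=0$, define
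$$S_H(y)=\int2s\,\nu(ds)\int_{sy}^yH(x)\,\frac{dx}{x^2}.$$
This is finite because $\mu:=\int2s\log(1/s)\,\nu(ds)<\infty$. By Fubini's theorem and the symmetry of $\nu$,
$$S_H'(y)=\frac2{y^2}\int\big(sH(y)-H(sy)\big)\,\nu(ds)=-\frac{L_0H(y)}{y^2}.\tag{12}$$

*Step 1: $r\ge\sqrt2$.* Since $-L_f(x^2/2)\ge Q(x,x)\ge Q(f,f)$, Lemma 1 gives $g\le x^2/2$. As $g\le1$, we get $g\le x/\sqrt2$.

*Step 2: $f(2)\ge c$.* Choose $x_0$ with $f(x_0)\ge x_0/2$, so that $x_0\le2$. Monotonicity of $f$ gives $S_f(2x_0)\ge c$. By (11) and (12), $S_f'\ge-C$. Fix $y_0\in(0,2]$ with $Cy_0\le c/2$.

If $2x_0>y_0$, then $f(2)\ge y_0/4$. Otherwise,
$$\frac c2\le S_f(y_0)\le\int2s\,\nu(ds)\int_{sy_0}^{y_0}\min(x,f(2))\,\frac{dx}{x^2}.$$
The right side tends to $0$ with $f(2)$, by dominated convergence. This proves the claim.

*Step 3: the upper tail.* Put $u=1-f$. By (11), $\int[u(sx)u(\bar sx)-u(x)]\,d\hat\nu\ge0$. If $y^\alpha u(y)$ attains a positive maximum over $[0,x]$ at $y=x$, it follows that
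$$\int\big[\bar s^{-\alpha}u(sx)-1\big]\,\hat\nu(ds)\ge0.\tag{13}$$

For $x\ge8$, Step 2 gives $u(sx)\le1-c$ when $s\in[1/4,1/2]$. So (13) fails for a small fixed exponent $\alpha_0>0$, and $u\le(8/x)^{\alpha_0}$.

Now fix any $\alpha$. The integrand in (13) is at most $\bar s^{-\alpha}\min(1,(8/(sx))^{\alpha_0})-1$. This is bounded above by an integrable function and decreases to $-1$ as $x\to\infty$. Thus (13) fails for $x\ge X_\alpha$, with $X_\alpha$ independent of $k$. Hence $u\le(X_\alpha/x)^\alpha$.

*Step 4: $r\le C$.* By Step 2, $Q(f,f)\ge c$ on $[8,9]$. Lemma 2 gives $g(9)\ge c$, so $r\le C$. Together with Step 3, this shows that the normalised pairs satisfy the hypotheses of Lemma 3.

*Step 5: upper bounds on $Df$.* Let $K_k=\sup Df/w_\alpha$ at level $k$. It is finite for $k=1$. By (10), (6) and Lemma 1, $Dg\le K_k\chi$.

For a second bound, split the following integral according to whether $\min(s,\bar s)<t$:
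$$Q(p,Df)\le x\int\bar s\,Df(sx)\rho(s)\,ds\le CK_kt^{\beta+2}x^2+C_tx\int_0^1Df(sx)\frac{ds}s .$$
The last integral equals $f(x)\le x$. By (3) and Lemma 1, $Dg\le(CK_kt^{\beta+2}+C_t)x^2$.

Use this bound on $J_0$, with $t$ small, and use (8) off $J_0$. We obtain
$$K_{k+1}\le\max(\theta_1K_k,\ K_k/2+C),$$
so $K_k$ is bounded.

Finally, if $Df\le Cx^\alpha$ with $\alpha\ge1$, then $Q(p,Df)\le Cx^{\alpha+1}$ and hence $Dg\le Cx^{\alpha+1}$. Iterating gives the bound on $Df$ near $0$ for every exponent. Integrating gives the bound on $f$.

*Step 6: growth of $m_k$.* Define
$$\langle u,v\rangle=\int_0^\infty Q(u,v)(x)\,\frac{dx}{x^2}.$$
Replacing $u,v$ by $u(\cdot/m),v(\cdot/m)$ divides this by $m$. By (3) and Step 2, $\langle f_k,f_k\rangle\asymp1/m_k$.

Since $g(x)/x\to0$ at $0$ and at $\infty$, so does $S_g$. Thus (10) and (12) give
$$\langle f,f\rangle=2\langle f,g\rangle=2\langle g,g\rangle+2\langle p,g\rangle.\tag{14}$$

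For $k\ge2$, Steps 1 and 4 give $f\le Cx^2$. Hence $f(x_0)=x_0$ for some $x_0\in[c,1]$, and
$$p(x)\ge x_0-x/\sqrt2\ge c\qquad\text{on }[x_0,1.2x_0].\tag{15}$$
With Step 3 this gives $\langle p,g\rangle\ge c$. Therefore $\langle f_k,f_k\rangle\ge(2+c)\langle f_{k+1},f_{k+1}\rangle$, and the growth bound follows.

*Step 7: lower bounds.* By (15), $Q(p,p)\ge c$ on $[2.1x_0,2.3x_0]$. By (11) and Lemma 2, $p_{k+1}(m_k\cdot)$ is bounded below on compact subsets of $(4,\infty)$. Repeating the argument, $p_{k+j}(m_k\cdot)$ is bounded below on compact subsets of $(2^{j+1},\infty)$, uniformly in $k\ge2$.

Given $J$, Steps 4 and 6 provide a fixed $j$ such that all the sets $(m_{k+j}/m_k)J$ lie in one such compact set. This proves the lower bound on $p$.

Next choose $Y$, independent of $k$, with $\int_{1/Y}^YDf\,dx/x\ge1/2$. For large $k$, the bound on $p$ shows that $Q(p,Df)$ is bounded below on any given compact subset of $(Y,\infty)$. By (10), Lemma 2 and induction, the same holds for $Df_{k+j}(m_k\cdot)$ for each fixed $j\ge1$. Rescale as before. ∎

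## 4. Convergence of the front

**Proposition 6.** There are $A_0,A_1>0$ and $\vartheta<1$ such that, for $i\in\{0,1\}$ and all $k,n$,
$$|F_{k+i}(n)-f_k(A_in)|\le C\vartheta^k\,w(n/m_k).$$

*Proof.* We treat $i=0$. The proof for $i=1$ is identical.

Take $k$ large, let $f,g,p,r$ be normalised at level $k$, and take $\chi$ from Lemma 3 with $\alpha=0$. Call $(a,b,\varepsilon)$, with $a\le b$, a *trap at level $k$* if
$$f_k(e^an)-\varepsilon w(e^an/m_k)\le F_k(n)\le f_k(e^bn)+\varepsilon w(e^bn/m_k)\quad\text{for all }n,$$
and
$$C_1(e^b/m_k)^\eta\le\varepsilon\le\varepsilon_0.$$
The large constant $C_1$ and the small constant $\varepsilon_0$ are fixed in Steps 1 and 2.

For the upper bound we use the lattice with $M=m_ke^{-b}$, where it reads $F\le f+\varepsilon w$. For the lower bound we use $M=m_ke^{-a}$, where it reads $F\ge f-\varepsilon w$. Both lattices are as fine as we wish if $C_1$ is large.

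On either lattice put $E=L_fg+Q(f,f)$. The functions $1-g$ and $p$ are uniformly tame. So (4), (10) and Lemma 4 give
$$|E|\le(C/C_1)\,\varepsilon\,Q(w,w).\tag{16}$$

*Step 1: propagation.* We claim that, on the respective lattices,
$$G\le g+\varepsilon\chi,\qquad G\ge g-\varepsilon\chi.\tag{17}$$

For the upper bound, put $\delta=(F-f)_+\le\varepsilon w$ and $d=(G-g)_+$. At a point where $d>0$, equation (5) and the monotonicity of (4) give
$$L_{f+\delta}(g+d)+Q(f+\delta,f+\delta)\ge0.$$
Expanding,
$$-L_{f+\delta}d\le2Q(p,\delta)+Q(\delta,\delta)+E\le2\varepsilon Q(p,w)+(\varepsilon+C/C_1)\,\varepsilon Q(w,w).$$
On the other hand, (6) gives
$$-L_{f+\delta}(\varepsilon\chi)\ge2\varepsilon Q(p,w)+c\,\varepsilon Q(w,w).$$
We also have $d(1/M)=0$. For $C_1$ large and $\varepsilon_0$ small, Lemma 1 applies to $\varepsilon\chi-d$.

For the lower bound, put $\delta=(f-F)_+\le\varepsilon w$ and $d=(g-G)_+$. Where $d>0$, the same reasoning gives
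$$-L_{f-\delta}d\le2Q(p,\delta)-Q(\delta,\delta)-E\le2\varepsilon Q(p,w)+|E|.$$
Since $\chi\le Cw$,
$$-L_{f-\delta}(\varepsilon\chi)\ge2\varepsilon Q(p,w)+(c-C\varepsilon)\,\varepsilon Q(w,w).$$
At the boundary, $d(1/M)\le CM^{-3}\le\varepsilon\chi(1/M)$, because $\varepsilon\ge C_1/M$. Lemma 1 applies again, and (17) follows.

*Step 2: absorbing the error in a dilation.* The function $Dg$ is bounded below on compact sets. So by (8) there is $C_0$ such that, whenever $C_0\varepsilon\le1$,
$$\begin{aligned}g(x)+\varepsilon\chi(x)&\le g(e^{C_0\varepsilon}x)+\theta_1\varepsilon w(x/r),\\ g(x)-\varepsilon\chi(x)&\ge g(e^{-C_0\varepsilon}x)-\theta_1\varepsilon w(x/r).\end{aligned}\tag{18}$$

Choose $\theta\in(\theta_1,1)$ with $\theta\ge(3/4)^\eta$. Choose $h_0>0$ with $e^{h_0}\le\min(\theta/\theta_1,\ 3\sqrt2/4)$, and require $C_0\varepsilon_0\le h_0$. We have $r\ge\sqrt2$, and $w(x)\le e^{h_0}w(e^tx)$ for $t\ge-h_0$. Hence
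$$(a-C_0\varepsilon,\ b+C_0\varepsilon,\ \theta\varepsilon)\tag{19}$$
is a trap at level $k+1$. None of the constants so far depends on $a$ or $b$.

*Step 3: a gain on one side.* Put $\Lambda=3C_0/(1-\theta)$ and $\zeta=1/(4\Lambda)$. We claim that for every $B$ there are $c_1,c_2>0$ and $k_1$ with the following property. Suppose that $k\ge k_1$, $|a|,|b|\le B$ and $\varepsilon\le c_1(b-a)$. Put $h=c_2(b-a)$. Then one of
$$\begin{aligned}&(a-C_0\varepsilon,\ b+C_0\varepsilon-h,\ \theta\varepsilon+2\zeta h),\\&(a-C_0\varepsilon+h,\ b+C_0\varepsilon,\ \theta\varepsilon+2\zeta h)\end{aligned}\tag{20}$$
is a trap at level $k+1$. In this step constants may depend on $B$.

By Proposition 5, choose $J=[1/Y,Y]$ such that
$$\sup_{|t|\le1}Dg(e^tx)\le\zeta w(x/r)+C\mathbf 1_J(x).\tag{21}$$
Let $W$ be the set of integers in $[ym_k,2ym_k]$, where $y=e^{-B}/(8Y)$. For $n\in W$, Proposition 5 gives $f_k(e^bn)-f_k(e^an)\ge2c(b-a)$. So one of the inequalities
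$$F_k(n)\le f_k(e^bn)-c(b-a),\qquad F_k(n)\ge f_k(e^an)+c(b-a)$$
holds on at least half of $W$. In the first case, use the lattice of the upper bound and set $\sigma=1$. In the second, use the lattice of the lower bound and set $\sigma=-1$.

Now put
$$\delta=\sigma(F-f),\quad d=\sigma(G-g),\quad \tilde f=\tfrac12(F+f),\quad\tilde p=\tfrac12(F-G+p).$$
Subtracting the definition of $E$ from (5) gives the exact identity
$$-L_{\tilde f}\,d=2Q(\tilde p,\delta)+\sigma E .$$
The trap gives $p/2\le\tilde p\le\tilde f\le Cx$. Also $\varepsilon w-\delta\ge0$, and $\varepsilon\chi-d\ge0$ by (17). Therefore, on $[1/(2Y),Y]$,
$$-L_{\tilde f}(\varepsilon\chi-d)\ge Q(p,\varepsilon w-\delta)-C\varepsilon\ge c(b-a)-C\varepsilon.$$
For the last inequality, note that $\varepsilon w-\delta\ge c(b-a)$ at $cM$ or more lattice points $z\in[c,1/(4Y)]$. For each of them, $\nu^x(\{z/x\})\ge c/M$ and $p(x-z)\ge c$, once $k$ is large.

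If $c_1$ is small, Lemma 2 now improves (17) to
$$d\le\varepsilon\chi-c(b-a)\mathbf 1_J.$$
By (21), changing the exponent $\sigma C_0\varepsilon$ in (18) to $\sigma(C_0\varepsilon-h)$ costs at most $\zeta hw(x/r)+Ch\mathbf 1_J$. Choose $c_2$ so small that
$$Ch\le c(b-a),\qquad h\le\min(h_0,b-a),\qquad 2\zeta h\le(1-\theta)\varepsilon_0.$$
The remaining error is $(\theta_1\varepsilon+\zeta h)w(x/r)$. Dilating the weight as in Step 2 gives (20) on this side. On the other side, use (19).

*Step 4: an initial trap.* We first show that $F_k(n)\to1$ as $n\to\infty$, for fixed $k$.

Let $u(n)$ be the probability that no vertex of $T_n$ has two child subtrees with at least $N$ leaves each. For $n\ge2N$, we have $u(n)=2\sum_{i<N}q_n(i)u(n-i)$. For large $n$,
$$\lambda_n\Big(2\sum_{i<N}q_n(i)\frac n{n-i}-1\Big)=\int_{s<N/n}\frac s{\bar s}\,d\hat\nu_n-\hat\nu_n[N/n,1/2]<0.$$
So $nu(n)$ is bounded, by induction on $n$. Stopping at the first vertex with two such subtrees gives
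$$F_{k+1}(n)\ge(1-u(n))\inf_{j\ge N}F_k(j)^2.$$
The claim follows by induction on $k$.

Now take $\varepsilon=\varepsilon_0$, and define $b$ by $m_ke^{-b}=(C_1/\varepsilon_0)^{1/\eta}$. We have $F_k(n)=0$ for $n<2^{k-1}$, while $f+\varepsilon_0w\ge1$ beyond a fixed point. So the upper bound holds for all large $k$.

Fix such a $k$. The function $f-\varepsilon_0w$ is nonpositive near $0$ and has supremum less than $1$. Since $F_k(n)\to1$, the lower bound holds when $a$ is sufficiently negative.

*Step 5: iteration.* Put $\Delta=b-a+\Lambda\varepsilon$. Each of the moves (19) and (20) lowers $\Delta$ by exactly $C_0\varepsilon+h/2$, where $h=0$ for (19). It changes $a$ and $b$ by at most twice that amount. So under any sequence of these moves, $a$ and $b$ stay in an interval $[-B,B]$ determined by the initial trap.

With this $B$, use (20) whenever Step 3 applies, and (19) otherwise. For $k\ge k_1$, either choice has $C_0\varepsilon+h/2\ge c\Delta$. Hence $\Delta$ tends to $0$ geometrically, and $a,b$ converge geometrically to a common limit $\log A_0$. Since $Df\le Cw$, the proposition follows. ∎

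### Proof of part (a)

Put $R=A_0/A_1$. The two cases of Proposition 6 give $|f_{k+1}(A_0n)-f_k(A_1n)|\le C\vartheta^k$ for all integers $n\ge1$. Also $|f_k'|\le C/m_k$. After increasing $\vartheta<1$ if necessary,
$$\sup_x|f_{k+1}(Rx)-f_k(x)|\le C\vartheta^k .$$
Thus $f_k(R^kx)$ converges uniformly at a geometric rate. The limit tends to $0$ at $0$ and to $1$ at $\infty$. The tail bounds of Proposition 5 then force $m_k\asymp R^k$. In particular, $R>2$ and $R$ depends only on $\rho$.

Since $f_k(R^kx)\le Cx^2$, the distance to the limit is at most $C\min(\vartheta^k,x^2)\le C\vartheta^{k/2}w(x)$. So $f_k(R^kx)/x$ also converges uniformly, and $m_k/R^k$ tends to some $m>0$. Define
$$\varphi(x)=\lim_kf_k(m_kx),\qquad A=A_0/m.$$
With a new $\vartheta<1$, we have proved
$$|F_k(n)-\varphi(n/M_k)|\le C\vartheta^k\,w(n/M_k).\tag{22}$$

Write $\varphi_j=\varphi(\cdot/R^j)$, $\psi=\varphi-\varphi_1$ and $\psi_j=\psi(\cdot/R^j)$. The triple $(\varphi,\varphi_1,\psi)$ is the limit of the normalised triples $(f,g,p)$, so it inherits the bounds of Proposition 5. In particular, $\varphi$ is Lipschitz and strictly increasing. The function $\psi$ is positive and decays faster than any power at $0$ and at $\infty$. By (14) and dominated convergence,
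$$\langle\varphi,\varphi\rangle=2\langle\varphi,\varphi_1\rangle=2\langle\varphi,\psi\rangle.\tag{23}$$

Finally, $\mathbb E\operatorname{ord}T_n=\sum_{k\ge1}F_k(n)$. Put $t=\log_R(An)$. For fixed $k$, both terms on the left of (22) tend to $1$ as $n\to\infty$. By dominated convergence, the mean is $\sum_{k\ge1}\varphi(R^{t-k})+o(1)$. This equals $t+\Psi(t)+o(1)$, where
$$\Psi(t)=\sum_{k\in\mathbb Z}\big(\varphi(R^{t-k})-\mathbf 1\{k\le0\}\big)-t$$
is continuous and $1$-periodic. ∎

## 5. Counting branches

From now on the lattice has $M=M_k$, so $x=n/M_k$. The symbol $o(1)$ refers to $k\to\infty$ and is uniform in $n$.

**Lemma 7.** For each nonempty tree $t$ there is a tame function $P^t\le\varphi$, depending only on $\rho$, such that
$$\mathbb P(\mathcal R^{k-1}T_n=t)=P^t(x)+o(1)\,w(x).$$

*Proof.* For $t=\bullet$, take $P^t=\psi$ and use (22). We proceed by induction on the size of $t$.

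Let $t=t_1\vee t_2$ with $t_1,t_2$ nonempty. Then $\mathcal R^{k-1}(T'\vee T'')=t$ exactly when $(\mathcal R^{k-1}T',\mathcal R^{k-1}T'')$ is $(t_1,t_2)$, $(t,\emptyset)$ or $(\emptyset,t)$. By (9), the functions $P_k^t(x)=\mathbb P(\mathcal R^{k-1}T^\circ(m_kx)=t)$ satisfy
$$-L_fP_k^t=Q(P_k^{t_1},P_k^{t_2}).\tag{24}$$

For large $k$ we have $P_k^t\le f\le Cw^3$, and $P_k^t\le1-f_{k+\operatorname{ord}t}(m_k\cdot)\le C/x$. Differentiating (24),
$$-L_fDP_k^t=Q(DP_k^{t_1},P_k^{t_2})+Q(P_k^{t_1},DP_k^{t_2})-2Q(Df,P_k^t).$$
Assume inductively that $P_k^{t_1}$ and $P_k^{t_2}$ are uniformly tame, as $P_k^\bullet=p$ is. The right side is then at most $C\min(Q(w,w),x^6)$ in absolute value. Lemma 1, with the barriers $\chi$ and $x^6$, gives $|DP_k^t|\le Cw^3$. So the $P_k^t$ are uniformly tame.

By the Arzelà–Ascoli theorem, along a diagonal subsequence they converge to tame functions $P^t$. By dominated convergence, $-L_\varphi P^t=Q(P^{t_1},P^{t_2})$ in the continuous setting.

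The lattice probabilities in the statement satisfy (24) with $F$ in place of $f$. Let $d$ be their difference from $P^t$. By induction, (22) and Lemma 4,
$$|L_Fd|\le o(1)\,Q(w,w),\qquad |d(1/M)|\le CM^{-3}.$$
By Lemma 3 for the pair $(\varphi,\varphi_1)$ and by (22), $-L_F\chi\ge cQ(w,w)$ for large $k$. Lemma 1 gives $|d|\le o(1)\chi$. ∎

**Lemma 8.** Let $Z_1,Z_2$ be $[0,1]$-valued functions of a tree, which may depend on $k$. Suppose that
$$\mathbb EZ_i(T_n)=u_i(x)+o(1)\,w(x),$$
where $u_1,u_2$ are fixed Lipschitz functions with $|u_i|,|Du_i|\le Cw$. Let $N$ be the sum, over the internal vertices of $T_n$, of $Z_1(\text{left subtree})\,Z_2(\text{right subtree})$. Then $\mathbb EN\le Cx$ for large $k$, and
$$N/x\to\gamma:=\langle u_1,u_2\rangle/\mu\quad\text{in }L^2\text{ as }k,x\to\infty .$$

*Proof. The continuous problem.* Let $\Pi$ be the image of $2s\,\nu(ds)$ under $s\mapsto-\log s$, and let $\bar\Pi$ be its tail. Let $U$ be the potential measure of the driftless subordinator with Lévy measure $\Pi$. Taking Laplace transforms shows that $U*\bar\Pi=1$ almost everywhere on $(0,\infty)$.

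Sampling the subordinator at the times of a rate-one Poisson process shows that $\delta_0+U$ is the renewal measure of a nonlattice law with mean $\mu$. We use two standard facts [6, Ch. XI]. First, $U$ is bounded on unit intervals. Second, $U*j(t)\to\mu^{-1}\int j$ as $t\to\infty$ for directly Riemann integrable $j$.

Take $j(t)=e^{-t}Q(u_1,u_2)(e^t)$, in the continuous setting. By (3), $|j|,|j'|\le C\min(e^t,e^{-\eta t})$. So $H(x)=x\,(U*j)(\log x)$ satisfies
$$|H|\le Cxw,\qquad|H'|\le Cw,\qquad H(x)/x\to\gamma\quad(x\to\infty).$$
Moreover, $S_H(e^t)=(\bar\Pi*U*j)(t)=\int_{-\infty}^tj$. By (12), $-L_0H=Q(u_1,u_2)$.

*The mean.* On the lattice, $-L_0\mathbb EN=Q(\mathbb EZ_1,\mathbb EZ_2)$. The integrand of $L_0H+Q(u_1,u_2)$ has Lipschitz constant at most $Cxw(x)$ in $s$. By (2) and (3),
$$|L_0(\mathbb EN-H)|\le o(1)\,x\min(x^\eta,x^{-\eta}).$$
Let $v(x)=x^\eta/(1+x^\eta)$. Since $v$ is increasing,
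$$-L_0(xv)\ge x\big(v(x)-v(x/2)\big)\int s\,d\hat\nu^x\ge c\,x\min(x^\eta,x^{-\eta}).$$
At $x=1/M$ we have $N=0$ and $|H|\le Cx^2=o(1)\,xv$. Lemma 1 gives $|\mathbb EN-H|\le o(1)\,x$. In particular, $\mathbb EN\le Cx$.

*The second moment.* Put $Y=N-\gamma x$ and $V=\mathbb EY^2$. At the root, $Y=Y'+Y''+Z_1'Z_2''$, where primes refer to the two subtrees. They are independent given their sizes. Since $\mathbb E|Y|\le Cx$ and $\mathbb EZ_i\le Cw$,
$$-L_0V\le2Q(|\mathbb EY|,|\mathbb EY|)+C\,Q(x,w).$$
Given $\delta>0$, we have $|\mathbb EY|\le\delta x+C_\delta w$ for large $k$. By (1), $Q(x,w)\le Cx^{2-\eta}$. Hence
$$-L_0V\le C\delta x^2+C_\delta x^{2-\eta}.$$
At the boundary, $V=\gamma^2x^2$. By (3) and Lemma 1, $V\le C\delta x^2+C_\delta x^{2-\eta}$. Divide by $x^2$, let $k,x\to\infty$, and then let $\delta\to0$. ∎

### Proof of parts (b)–(e)

**(b)** The internal vertices of $\mathcal R^{k-1}T_n$ correspond to the vertices of $T_n$ whose children both have order at least $k$. There are $(N_k-1)_+$ of them. Lemma 8 with $Z_1=Z_2=\mathbf 1\{\operatorname{ord}\ge k\}$ gives
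$$N_k/x\to\langle\varphi,\varphi\rangle/\mu .$$

It also gives $\mathbb EN_k\le1+Cx$. So the laws of $\mathcal R^{k-1}T_n$ are tight when $x$ stays bounded. By Lemma 7 and (22), it follows that
$$\sum_tP^t=\varphi,\qquad\sum_{\operatorname{ord}t=j+1}P^t=\psi_j .$$

Let $J_{t,t'}$ count the vertices of $\mathcal R^{k-1}T_n$ with left subtree $t$ and right subtree $t'$. By Lemmas 7 and 8, $J_{t,t'}/x\to\langle P^t,P^{t'}\rangle/\mu$ in $L^1$. These limits sum to $\langle\varphi,\varphi\rangle/\mu$, which is the limit of the sum. Scheffé's lemma gives
$$\sum_{t,t'}\mathbb E\,\big|J_{t,t'}/x-\langle P^t,P^{t'}\rangle/\mu\big|\to0.\tag{25}$$

**(c)** Sum (25) over the pairs with orders $\{1,j+1\}$, and apply (b) at level $k+j$. This gives convergence to
$$\tau_j=2R^j\langle\psi,\psi_j\rangle/\langle\varphi,\varphi\rangle.\tag{26}$$
The substitution $y=sx$, $z=\bar sx$ gives
$$\langle u,v\rangle=\iint u(y)v(z)\,(yz)^\beta(y+z)^{-2\beta-3}\,\ell\Big(\frac y{y+z}\Big)\,dy\,dz.\tag{27}$$
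Rescale $z$ by $R^j$. Since $\psi$ decays faster than any power at both ends, dominated convergence yields
$$R^{(\beta+1)j}\tau_j\to\frac{2\ell(0)}{\langle\varphi,\varphi\rangle}\int_0^\infty\psi(y)y^\beta dy\int_0^\infty\psi(z)z^{-\beta-3}dz\in(0,\infty).$$

**(d)** A vertex with subtrees $t,t'$ contributes the basin $t$ if $\operatorname{ord}t\le\operatorname{ord}t'$, and the basin $t'$ if $\operatorname{ord}t'\le\operatorname{ord}t$. The only other basin is the whole tree. By (25), the counting measure of the basins of $\mathcal R^{k-1}T_n$, divided by $x$, converges in total variation to a finite nonzero measure $\tilde\pi$.

Pruning maps the basins of order at least $2$ bijectively onto the basins of the pruned tree. Replacing $k$ by $k+1$ replaces $x$ by $x/R$. Therefore $\tilde\pi(\mathcal R^{-1}\{t\})=\tilde\pi(\{t\})/R$ for $t\ne\emptyset$. Normalise $\tilde\pi$ to obtain $\pi$.

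**(e)** Let $u:(0,\infty)\to[0,1]$ be smooth with compact support, and let $|T|$ denote the number of leaves of $T$. Apply Lemma 8 to
$$Z_1(T)=u(|T|/M_k)\mathbf 1\{\operatorname{ord}T=k\},\qquad Z_2(T)=\mathbf 1\{\operatorname{ord}T\ge k\},$$
and to the mirrored pair. Together these count every basin of order $k$ except possibly the whole tree. So the empirical average of $u$ converges to $2\langle u\psi,\varphi\rangle/\langle\varphi,\varphi\rangle$. By (23), this is the integral of $u$ against a probability measure on $(0,\infty)$. ∎

## 6. The exponent for beta-splitting trees

**Proposition 9.** Let $\ell=1$.

* If $\beta>-3/2$, then $2<R<4$.
* If $\beta=-3/2$, then $R=4$ and $\tau_j=2^{j-1}$.
* If $\beta<-3/2$, then $R>4$. Moreover, $R\to\infty$ as $\beta\downarrow-2$.

The first case adapts the Cauchy–Schwarz argument used for Kingman's coalescent in [12], where an analogue of (14) also appears.

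*Proof.* Put $u_\lambda=\varphi-\lambda\varphi_1$. It is never identically zero, since $u_\lambda(\infty)=1-\lambda$ and $u_1=\psi>0$. By (23) and scaling,
$$\langle u_\lambda,u_\lambda\rangle=(1-\lambda+\lambda^2/R)\,\langle\varphi,\varphi\rangle.$$

If $\beta>-3/2$, then $(y+z)^{-2\beta-3}=c\int_0^\infty e^{-ty}e^{-tz}t^{2\beta+2}dt$. By (27) and injectivity of the Laplace transform, $\langle u_2,u_2\rangle>0$. This says that $R<4$.

If $\beta=-3/2$, the integral (27) factorises. Then (23) reads $1=2R^{-1/2}$, and (26) gives $\tau_j=2^{j-1}$. These are the classical values.

If $\beta<-3/2$, put $\gamma=-\beta-1\in(1/2,1)$ and $\lambda=R^\gamma$. Then $\int u_\lambda(y)y^\beta dy=0$. We also have
$$(y+z)^{2\gamma-1}=c\int_0^\infty(1-e^{-ty}e^{-tz})\,t^{-2\gamma}dt.$$
Hence $\langle u_\lambda,u_\lambda\rangle<0$, that is,
$$R^\gamma>1+R^{2\gamma-1}\ge2R^{\gamma-1/2}.$$
This gives $R>4$. The first inequality also prevents $R$ from staying bounded along any sequence $\gamma\uparrow1$. ∎

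**Scope.** The theorem does not give a closed form for $R$ in general. Part (d) establishes prune-invariance but does not assert the additional coordination property of [13]. The proof uses conditional independence of sibling subtrees, so it does not cover spatial drainage models such as Scheidegger's.
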